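# Down to Base Two for the Grundy Number: Fast Dynamic Programming with Sparse Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grundy number $\Gamma(G)$ is the largest number of colors that the first-fit heuristic can be made to use on a graph $G$. The chromatic number of an $n$-vertex graph has been computable in time $O^*(2^n)$ for twenty years, but the best known bound for the Grundy number is $O^*(2.443^n)$, and it has been open whether base two can be reached. We show that it can: $\Gamma(G)$ and a worst-case vertex ordering can be computed deterministically in time $2^{n+o(n)}$. The algorithm rests on a general result. Every $2^n\times2^n$ matrix that is described by a constraint system of size $o(n\sqrt{\log n})$ can be multiplied with an arbitrary vector in $2^{n+o(n)}$ operations. We prove this by applying depth reduction to the arithmetic circuits behind the recent subexponential algorithms for sparse constraint satisfaction.

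## 1 Introduction

Given an ordering of the vertices of a graph $G=(V,E)$, the *first-fit* heuristic visits the vertices in this order. It gives each one the least positive integer that does not yet appear on a neighbor. The minimum number of colors used, taken over all orderings, is the chromatic number $\chi(G)$. The maximum is the *Grundy number* $\Gamma(G)$.

The notion goes back to Grundy's work on games [10] and was introduced as a graph parameter by Christen and Selkow [8]. It is a basic quantity in on-line coloring, see, e.g., [11]. It satisfies $\chi(G)\le\Gamma(G)\le\Delta(G)+1$, where $\Delta(G)$ is the maximum degree.

Computing $\Gamma(G)$ is NP-hard already on bipartite graphs [12]. Whether $\Gamma(G)\ge k$ can be decided in polynomial time for each fixed $k$ [22], but this problem is W[1]-hard with parameter $k$ [1]. To our knowledge, the fastest exact algorithm for general graphs is that of Bonnet, Foucaud, Kim and Sikora [7]. It takes time $O^*(2.443^n)$, where $O^*$ suppresses polynomial factors. Like Lawler's coloring algorithm [16], it runs through all maximal independent sets of all induced subgraphs. For the chromatic number, Lawler's bound was lowered to $O^*(2^n)$ by inclusion–exclusion [6] and by fast subset convolution [5]. A corresponding improvement for the Grundy number was left open in [7]. The obstacle is that a first-fit color class cannot be checked on its own, since it must also dominate every vertex of a higher color.

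It is natural to turn to the recent refutation of the Exponential Time Hypothesis [4, 18], which Gaspers [9] extended to constraints with values in a ring. It has led to subexponential algorithms for Hamiltonicity [3, 15], for Set Cover with small sets [15] and for several ordering problems [19]. However, the underlying algorithms save a factor of about $\sqrt{\log n}$ in the exponent, while writing down a coloring takes up to $n\log n$ bits. Nor can they be called directly within the dynamic program. Each transition consults a table with $2^n$ entries, and for a constraint of that size their bounds give no saving.

**Our contribution.** First, we split the transition relation of the dynamic program into $2^{o(n)}$ relations with Boolean circuits of nearly linear size. This uses the fingerprint argument of Kleitman and Winston [14]. Related container arguments were used to sparsify dense instances in [3, 15].

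Secondly, we prove that the image of an arbitrary set family under such a relation can be computed in time $2^{n+o(n)}$. We never hand the large table to the algorithm of [9]. We use that algorithm only to obtain an arithmetic circuit for the transition matrix. A few rounds of depth reduction turn this circuit into a short sum of Kronecker products of small matrices, and such products can be applied to a vector quickly.

Finally, these two results give an algorithm for the Grundy number with running time
$$2^{\,n+O(n\log\log n/(\log n)^{1/4})}.$$
This is $O((2+\varepsilon)^n)$ for every $\varepsilon>0$, so base two is attained. The remaining factor is subexponential but not polynomial, and we do not claim a bound of $O^*(2^n)$. The only nonelementary result that we use without proof is Theorem 6 below, taken from the preprint [9].

The proofs of most lemmas are collected in the appendix.

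## 2 Preliminaries and Sparse Steps

Let $V=\{1,\dots,n\}$, where $n$ exceeds a suitable constant. We identify subsets of $V$ with vectors in $\{0,1\}^n$ and store a family of subsets as a table of $2^n$ bits. By $N[D]$ we denote the set $D$ together with all neighbors of its vertices. Logarithms are binary, and all gates have fan-in at most two.

It is convenient to view first-fit as peeling off one color class at a time.

**Definition 1.** A pair $(T,S)$ of vertex sets is a *step* if $S\subseteq T$ and $T\setminus S$ is a maximal independent set of $G[T]$. We put $\mathcal F_0=\{\emptyset\}$ and, for $k\ge1$,
$$\mathcal F_k=\{\,T\ne\emptyset \mid (T,S)\text{ is a step for some }S\in\mathcal F_{k-1}\,\}.$$

The next lemma is the recurrence behind the algorithm of [7].

**Lemma 2.** *We have $T\in\mathcal F_k$ if and only if first-fit uses exactly $k$ colors on $G[T]$ for some ordering of $T$. In particular, $\Gamma(G)=\max\{k\mid V\in\mathcal F_k\}$.*

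The obvious test for being a step looks at every edge. Far fewer edges matter once a small part of the color class is known.

**Definition 3.** Fix an integer $d\ge2$. A *seed* is an independent set $D$ with $|D|\le n/d$. For an independent set $D$, let
$$R_D=V\setminus N[D],\qquad C_D=\{\,v\in R_D\mid v\text{ has fewer than }d\text{ neighbors in }R_D\,\}.$$
A step $(T,S)$ is a *$D$-step* if $D\subseteq T\setminus S\subseteq D\cup C_D$.

Note that $R_D$ and $C_D$ do not depend on $T$ or $S$.

**Lemma 4.** *Every step is a $D$-step for some seed $D$. There are at most $(ed)^{n/d}$ vertex sets of size at most $n/d$, and hence at most that many seeds.*

**Lemma 5.** *Given a seed $D$, one can construct in polynomial time a Boolean circuit $\Phi_D$ with $O(dn)$ gates that accepts $(T,S)$ if and only if $(T,S)$ is a $D$-step.*

Let $A$ be a commutative ring with identity. A *constraint system* over $A$ consists of Boolean variables and constraints. Each constraint $c$ has a nonempty set of variables, its *scope*, and a table $f_c$ that maps the assignments of the scope to $A$. The *width* of $c$ is the size of its scope, and the *total width* of the system is the sum of all widths. The *partition function* is the sum of $\prod_c f_c$ over all assignments. When we count *operations*, an addition or multiplication in $A$ counts as one machine step.

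We need the Boolean case of the following result, which builds on [4, 18].

**Theorem 6** (Gaspers [9, Theorem 27 and Section 2.1]). *There is a deterministic algorithm that computes the partition function of a constraint system with total width $L$ and all widths at most $B$ in*
$$2^{O\left(L/\sqrt{\log(2+L/B)}\right)}$$
*operations, apart from reading the input. The algorithm and the hidden constant do not depend on the ring. The ring is accessed only by additions and multiplications, starting from $0$, $\pm1$ and the table entries.*

By the last property, we may record the ring operations instead of performing them. Within the same bound, this produces an arithmetic circuit that computes the partition function from the table entries.

## 3 A Simple Algorithm For The Grundy Number

Consider a constraint system with distinguished variables $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. Let $z$ be the vector of its other variables, each of which occurs in some scope. The system *describes* the $2^n\times2^n$ matrix
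$$M[x,y]=\sum_z\prod_c f_c(x,y,z).$$
Our main tool is the following theorem, which is proved in Section 4.

**Theorem 7.** *Let $M$ be described by a constraint system over $A$ with all widths at most $\sqrt n$ and total width at most $L$, where $L\ge n$. Let $r\ge1$ be an integer with $2^r\le\sqrt n$. Given the system and a vector $u\in A^{\{0,1\}^n}$, one can compute $Mu$ deterministically in*
$$2^{\,n+O\left(rL/\sqrt{\log n}\;+\;n/2^r\right)}$$
*operations.*

If $L=o(n\sqrt{\log n})$, then a sufficiently slowly growing $r$ gives the bound $2^{n+o(n)}$.

**Corollary 8.** *Let $\Phi$ be a Boolean circuit with $2n$ inputs and at most $m$ gates, where $m\ge n$, and let $r$ be as above. For every family $\mathcal F\subseteq\{0,1\}^n$, the family*
$$\mathrm{Image}(\Phi,\mathcal F)=\{\,T\mid\Phi(T,S)=1\text{ for some }S\in\mathcal F\,\}$$
*can be computed in time $2^{\,n+O(rm/\sqrt{\log n}+n/2^r)}$.*

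*Proof.* We work over $A=\mathbb Z/2^{n+1}\mathbb Z$. For each gate, introduce a variable and a $0/1$-valued constraint of width at most three that forces this variable to equal the value of the gate. One more constraint forces the output to be $1$. The inputs determine all gate values, so this system describes the matrix $M[T,S]=\Phi(T,S)$. Its total width is $O(m)$.

Apply Theorem 7 to the indicator vector $u$ of $\mathcal F$. Then $(Mu)(T)$ is the residue of the number of sets $S\in\mathcal F$ with $\Phi(T,S)=1$. This number is at most $2^n$, so its residue is nonzero exactly when $T$ lies in the image. Each ring operation takes polynomial time, which the stated bound absorbs. ∎

---

**Algorithm 1.** Computing the Grundy number.

Algorithm $\mathrm{Grundy}(G)$:
Input: Graph $G=(V,E)$ with $n$ vertices

01: $d\leftarrow\lceil(\log n)^{1/4}\rceil$; $\;r\leftarrow\lceil\log d\rceil$; $\;\mathcal F_0\leftarrow\{\emptyset\}$.
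02: **for** $k=1,\dots,n$ **do**
03: &emsp; $\mathcal F_k\leftarrow\emptyset$.
04: &emsp; **for** each seed $D$ **do** $\mathcal F_k\leftarrow\mathcal F_k\cup\mathrm{Image}(\Phi_D,\mathcal F_{k-1})$.
05: &emsp; Remove the empty set from $\mathcal F_k$.
06: **return** the largest $k$ with $V\in\mathcal F_k$.

---

**Theorem 9.** *The Grundy number of a graph with $n$ vertices, together with an ordering on which first-fit attains it, can be computed deterministically in time*
$$2^{\,n+O(n\log\log n/(\log n)^{1/4})}=2^{n+o(n)}.$$

*Proof.* By Lemmas 4 and 5, a pair is a step if and only if some $\Phi_D$ accepts it. Hence Lines 3–5 compute the families of Definition 1, and the returned value is correct by Lemma 2.

By Lemma 4, the seeds can be listed in time $2^{O(n\log d/d)}$, and Corollary 8 is invoked at most $n\cdot(ed)^{n/d}$ times. Each call has $m=O(dn)$ and $2^r\ge d$. The total time is therefore $2^{n+O(E)}$, where
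$$E=\frac{n\log d}{d}+\frac{dn\log d}{\sqrt{\log n}}+\frac nd=O\!\left(\frac{n\log\log n}{(\log n)^{1/4}}\right).$$

To find an ordering, start with $T=V$ and $k=\Gamma(G)$. Scan $\mathcal F_{k-1}$ for a set $S$ such that $(T,S)$ is a step, list the vertices of $T\setminus S$, and continue with $S$ and $k-1$. This takes time $O^*(2^n)$. Each listed set is independent and dominates all later vertices, so first-fit gives color $i$ to the $i$th set. ∎

**Remark 10.** The *weak Grundy number* is defined in the same way, except that the color classes need not be independent. It can be computed within the bound of Theorem 9, which improves on the bound $O^*(2.716^n)$ of [7]. The small changes are given in the appendix.

## 4 Depth Reduction Adapted To Matrix–Vector Products

In this section, we prove Theorem 7. Let $K=\lceil\sqrt n\,\rceil$ and partition $\{1,\dots,n\}$ into nonempty *blocks* $B_1,\dots,B_K$, each of size at most $K$. For every $j$ and all $\alpha,\beta\in\{0,1\}^{B_j}$, we introduce an indeterminate $X_{j,\alpha,\beta}$, which *belongs to* block $j$. We encode $M$ by the polynomial
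$$P=\sum_{x,y\in\{0,1\}^n}M[x,y]\prod_{j=1}^K X_{j,\;x|_{B_j},\;y|_{B_j}}.$$

Let $J\subseteq\{1,\dots,K\}$. A monomial has *type* $J$ if it is the product of exactly one indeterminate from each block in $J$. A polynomial has type $J$ if all its monomials do. Thus constants have type $\emptyset$, the zero polynomial has every type, and $P$ has type $\{1,\dots,K\}$. There are at most $4^{K|J|}$ monomials of type $J$.

With each polynomial $Q$ of type $J$ we associate a $2^n\times2^n$ matrix $\widehat Q$. For a monomial $\mu=\prod_{j\in J}X_{j,\alpha_j,\beta_j}$, let $\widehat\mu=E_1\otimes\dots\otimes E_K$, where the rows and columns of $E_j$ are indexed by $\{0,1\}^{B_j}$, and:

- for $j\in J$, the matrix $E_j$ has a $1$ in position $(\alpha_j,\beta_j)$ and zeros elsewhere;
- for $j\notin J$, it is the identity.

We extend this definition linearly to polynomials. Each row of $\widehat\mu$ has at most one nonzero entry, so $\widehat\mu u$ can be computed in $O^*(2^n)$ operations.

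**Lemma 11.** *We have $\widehat P=M$. If $Q$ and $Q'$ have the same type, then $\widehat{Q+Q'}=\widehat Q+\widehat{Q'}$. If they have disjoint types, then $\widehat{QQ'}=\widehat Q\,\widehat{Q'}$.*

*Proof.* The monomial of $P$ that is indexed by $(x,y)$ is mapped to the matrix with a single $1$ in position $(x,y)$. This gives the first claim. The second holds by definition. By linearity, it suffices to prove the third for monomials. Kronecker products are multiplied factor by factor, and since the types are disjoint, at least one of the two factors in each block is the identity. ∎

Hence a product of polynomials of disjoint types can be applied to a vector one factor after the other, as in Yates's algorithm [21]. We now look for a way to build $P$ from such products.

An arithmetic circuit is *typed* if each gate $g$ carries a set $\tau(g)\subseteq\{1,\dots,K\}$ and is of one of the following kinds:

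- an indeterminate that belongs to block $j$, with $\tau(g)=\{j\}$;
- a constant from $A$, with $\tau(g)=\emptyset$;
- a *zero gate*, with value $0$ and arbitrary $\tau(g)$;
- a sum $g'+g''$, with $\tau(g)=\tau(g')=\tau(g'')$;
- a product $g'\cdot g''$, where $\tau(g)$ is the disjoint union of $\tau(g')$ and $\tau(g'')$.

Each gate $g$ then computes a polynomial of type $\tau(g)$. The *type* of the circuit is that of its output gate, and its *size* is its number of gates.

The next lemma combines Theorem 6 with the standard conversion to set-multilinear circuits, see Nisan and Wigderson [17].

**Lemma 12.** *A typed circuit for $P$ of type $\{1,\dots,K\}$ and size $2^{O(L/\sqrt{\log n})}$ can be constructed in $2^{O(L/\sqrt{\log n})}$ operations.*

A small circuit is not yet enough. A gate that is used many times stands for a matrix that must be applied to many different vectors, so sharing the gate saves no work. We therefore bound the depth. The following is a typed version of the halving step of Hyafil [13] and of Valiant, Skyum, Berkowitz and Rackoff [20].

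**Lemma 13.** *Let $Q$ be computed by a typed circuit of size at most $s$ and of type $J$, where $|J|\ge2$. In $\mathrm{poly}(s,K)$ operations one can construct typed circuits $\mathcal C_{i,1},\mathcal C_{i,2},\mathcal C_{i,3}$ for $i=1,\dots,t$, with $t\le s$, such that:*

1. *each of these circuits has size at most $s$ and a type with at most $|J|/2$ elements;*
2. *for each $i$, the three types are pairwise disjoint and have union $J$;*
3. *the polynomials that they compute satisfy $Q=\sum_{i=1}^tQ_{i,1}Q_{i,2}Q_{i,3}$.*

Halving all the way down to single blocks would cost a factor of $s^{\Theta(\log K)}$, which is far too much. As in the depth reduction of Agrawal and Vinay [2], we stop early and expand the remaining polynomials.

---

**Algorithm 2.** Applying a typed circuit to a vector.

Algorithm $\mathrm{Apply}(\mathcal C,u)$:
Input: Typed circuit $\mathcal C$ of type $J$ computing $Q$, vector $u\in A^{\{0,1\}^n}$

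01: Delete all gates that have no path to the output.
02: **if** $|J|\le K/2^r$ **then**
03: &emsp; expand $Q=\sum_\mu a_\mu\mu$ gate by gate and **return** $\sum_\mu a_\mu\,\widehat\mu u$.
04: Construct the circuits $\mathcal C_{i,1},\mathcal C_{i,2},\mathcal C_{i,3}$ of Lemma 13.
05: **return** $\sum_{i=1}^t\mathrm{Apply}(\mathcal C_{i,1},\mathrm{Apply}(\mathcal C_{i,2},\mathrm{Apply}(\mathcal C_{i,3},u)))$.

---

*Proof of Theorem 7.* We run Algorithm 2 on the circuit of Lemma 12. Let $s$ be its size.

Since $2^r\le K$, Line 4 is reached only if $|J|\ge2$, so Lemma 13 applies. We claim that each call returns $\widehat Qu$. In Line 3 this is the definition of $\widehat Q$. In Line 5, induction on $|J|$ and Lemma 11 show that the result is
$$\sum_{i=1}^t\widehat{Q_{i,1}}\,\widehat{Q_{i,2}}\,\widehat{Q_{i,3}}\,u=\widehat Qu.$$
So the initial call returns $\widehat Pu=Mu$.

We turn to the number of operations. Every call receives a circuit of size at most $s$ and makes at most $3s$ recursive calls. A call at depth $i$ has $|J|\le K/2^i$. Hence the depth is at most $r$, and there are at most $2(3s)^r$ calls. They are of two kinds.

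1. A call that reaches Line 4 spends $\mathrm{poly}(s,n)\cdot2^n$ operations outside its recursive calls.

2. Consider a call that reaches Line 3. After Line 1, every gate has a type contained in $J$. Since $K^2\le4n$, the coefficient table of each gate has at most
$$4^{K|J|}\le4^{K^2/2^r}\le2^{8n/2^r}$$
entries. Each entry of a sum gate is the sum of two earlier entries. Each entry of a product gate is the product of two earlier entries, because the input types are disjoint. Expanding $Q$ and applying all its monomials thus takes $\mathrm{poly}(s,n)\cdot2^{n+8n/2^r}$ operations.

Altogether we use $s^{O(r)}\cdot\mathrm{poly}(n)\cdot2^{n+8n/2^r}$ operations. As $s=2^{O(L/\sqrt{\log n})}$ and $L\ge n$, this is the claimed bound. ∎

## 5 Conclusions

We have lowered the base of the running time for the Grundy number from $2.443$ to $2$. The recurrence is the known one. The gain comes from evaluating all of its transitions together, in time almost linear in the number of states.

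Theorem 7 is not specific to coloring. It applies to any dynamic program over subsets whose transitions have a sparse description, even if they are not of the form required by subset convolution. For example, consider a Markov chain on $\{0,1\}^n$ in which the new bits are drawn independently, each depending on a bounded number of old bits. An arbitrary distribution can then be advanced by one step in $2^{n+o(n)}$ arithmetic operations, whatever the treewidth of the dependency graph.

Two questions remain for the Grundy number. Can the factor $2^{o(n)}$ be made polynomial? And can the base be pushed below two? An algorithm of the latter kind could no longer tabulate all vertex subsets.

## 6 Appendix

### Proof of Lemma 2

We use induction on $k$. First-fit uses no color exactly when $T=\emptyset$, which settles $k=0$. Let $k\ge1$.

Suppose that first-fit uses exactly $k$ colors on some ordering of $T$. Then $T\ne\emptyset$. Let $I$ be the set of vertices of color $1$, and let $S=T\setminus I$. The set $I$ is independent, and every vertex of $S$ has an earlier neighbor in $I$. So $(T,S)$ is a step. Each $v\in S$ receives the least color greater than $1$ that is absent from its earlier neighbors in $S$. By induction along the ordering, first-fit on $G[S]$ gives $v$ exactly this color minus one. It therefore uses $k-1$ colors. Hence $S\in\mathcal F_{k-1}$ and $T\in\mathcal F_k$.

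Conversely, let $(T,S)$ be a step with $T\ne\emptyset$ and $S\in\mathcal F_{k-1}$. The set $I=T\setminus S$ is nonempty, being a maximal independent set of a nonempty graph. List $I$ first, and then list $S$ in an ordering on which first-fit uses $k-1$ colors. All of $I$ receives color $1$. Every vertex of $S$ has a neighbor in $I$, so all colors on $S$ increase by one. Exactly $k$ colors are used. ∎

### Proof of Lemma 4

Let $(T,S)$ be a step and $I=T\setminus S$. Start with $D=\emptyset$. As long as there is a vertex $v\in I\setminus(D\cup C_D)$, add it to $D$.

Since $I$ is independent and $D\subseteq I$, such a vertex $v$ lies in $R_D$. Since $v\notin C_D$, it has at least $d$ neighbors in $R_D$, and all of them leave $R_D$ when $v$ is added. So the process stops after at most $n/d$ additions. At that point $D$ is a seed and $D\subseteq I\subseteq D\cup C_D$.

The count follows from
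$$d^{-n/d}\sum_{i\le n/d}\binom ni\le\sum_{i=0}^n\binom ni d^{-i}=(1+1/d)^n\le e^{n/d}.$$
∎

### Proof of Lemma 5

Write $I=T\setminus S$. We claim that $(T,S)$ is a $D$-step if and only if the following conditions hold.

- (a) $S\subseteq T$ and $D\subseteq I\subseteq D\cup C_D$.
- (b) No edge of $G[C_D]$ has both ends in $I$.
- (c) Every vertex of $S\cap R_D$ has a neighbor in $I\cap C_D$.

Condition (a) is part of the definition, so assume that it holds. The set $D$ is independent and has no neighbor in $C_D\subseteq R_D$. Hence $I$ is independent if and only if (b) holds.

An independent set $I$ is maximal in $G[T]$ if and only if every vertex of $S$ has a neighbor in $I$. A vertex of $S\setminus R_D$ is not in $D$, so it has a neighbor in $D\subseteq I$. A vertex of $S\cap R_D$ has no neighbor in $D$, so its neighbors in $I$ all lie in $C_D$. Hence maximality is equivalent to (c), and the claim follows.

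Computing the vector of $I$ and testing (a) takes $O(n)$ gates. Conditions (b) and (c) take a constant number of gates for each vertex and for each adjacent pair $(v,w)\in C_D\times R_D$. By the definition of $C_D$, there are fewer than $dn$ such pairs. ∎

### Details for Remark 10

The weak Grundy number is the largest $k$ such that $V$ has a partition into nonempty sets $I_1,\dots,I_k$ in which, for all $i<j$, every vertex of $I_j$ has a neighbor in $I_i$.

Now call $(T,S)$ a step if $S\subseteq T$ and every vertex of $S$ has a neighbor in $T\setminus S$. If $T\neq\emptyset$, this forces $T\setminus S\ne\emptyset$. So $\mathcal F_k$ becomes the family of sets that have such a partition into $k$ parts.

Let a seed be any set $D$ with $|D|\le n/d$. Let $R_D$ consist of the vertices with no neighbor in $D$, and let $C_D$ consist of the vertices outside $D$ with fewer than $d$ neighbors in $R_D$. In the proof of Lemma 4, each addition still removes at least $d$ vertices from $R_D$. In the proof of Lemma 5, the $D$-steps are now characterized by (a) and (c), and there are still fewer than $dn$ adjacent pairs in $C_D\times R_D$. Algorithm 1 and its running time analysis are unchanged. ∎

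### Proof of Lemma 12

Regard the given system as a system over the polynomial ring $A[X]$ in all the indeterminates $X_{j,\alpha,\beta}$. For each block $j$, add a constraint whose scope consists of the variables $x_i$ and $y_i$ with $i\in B_j$, and whose value at $(\alpha,\beta)$ is $X_{j,\alpha,\beta}$. The partition function of the new system is $P$.

Its total width $L'$ satisfies $2n\le L'\le3L$, and all its widths are at most $B=2K\le4\sqrt n$. Thus $L'/B\ge\sqrt n/2$ and $\log(2+L'/B)=\Omega(\log n)$. The tables have at most $3L\cdot2^{B}$ entries in total. By Theorem 6, we obtain in $2^{O(L/\sqrt{\log n})}$ operations an arithmetic circuit for $P$ whose inputs are indeterminates and elements of $A$.

For a polynomial $Q$, let $Q_J$ be the sum of its terms of type $J$. We replace each gate $g$ by gates $g_J$, one for each $J\subseteq\{1,\dots,K\}$, that compute these parts. For an input gate, $g_J$ is either the input itself or a zero gate. For the other gates we use
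$$(Q+Q')_J=Q_J+Q'_J,\qquad(QQ')_J=\sum_{H\subseteq J}Q_H\,Q'_{J\setminus H}.$$
The second identity holds because a product of two monomials has type $J$ exactly when their types are $H$ and $J\setminus H$ for some $H\subseteq J$.

The resulting circuit is typed. The copy of the output gate for $J=\{1,\dots,K\}$ computes $P$. The size has grown by a factor of $O(3^K)=2^{O(\sqrt n)}$, which the bound absorbs because $L\ge n$. ∎

### Proof of Lemma 13

Delete all gates that have no path to the output. Every remaining type is then a subset of $J$. Write $[g]$ for the polynomial computed by $g$. Call $g$ *heavy* if $|\tau(g)|>|J|/2$, and *light* otherwise. We observe the following.

- The output gate $o$ is heavy, and the inputs of a light gate are light.
- Since $|J|\ge2$, a heavy gate without inputs is a zero gate.
- Both inputs of a heavy sum gate are heavy.
- A heavy product gate has at most one heavy input, since its input types are disjoint subsets of $J$.

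Call a heavy product gate *critical* if both its inputs are light. For every critical gate $c$ and every heavy gate $g$, define a polynomial $R_{g,c}$ in topological order:

1. If $g=c$, then $R_{g,c}=1$.
2. If $g$ is a zero gate or a critical gate other than $c$, then $R_{g,c}=0$.
3. If $g=g'+g''$, then $R_{g,c}=R_{g',c}+R_{g'',c}$.
4. If $g$ is the product of a heavy gate $g'$ and a light gate $g''$, then $R_{g,c}=R_{g',c}\cdot[g'']$.

By the observations, these cases are exhaustive. Induction over them gives
$$[g]=\sum_{c\text{ critical}}[c]\cdot R_{g,c}\qquad\text{for every heavy gate }g.$$
The same induction shows that $R_{g,c}=0$ unless $\tau(c)\subseteq\tau(g)$.

Fix a critical gate $c$. We build a typed circuit for $R_{o,c}$. Keep all light gates. For each heavy gate $g$ with $\tau(c)\subseteq\tau(g)$, create one gate of type $\tau(g)\setminus\tau(c)$ that computes $R_{g,c}$:

- In Case 1, it is the constant $1$.
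- In Case 2, it is a zero gate.
- In Case 3, it is the sum of the gates created for $g'$ and $g''$. Both exist and have the required type.
- In Case 4, if $\tau(c)\not\subseteq\tau(g')$, it is a zero gate. Otherwise it is the product of $g''$ and the gate created for $g'$. Their types $\tau(g'')$ and $\tau(g')\setminus\tau(c)$ are disjoint and have union $\tau(g)\setminus\tau(c)$.

This circuit has at most $s$ gates. Its type $J\setminus\tau(c)$ has fewer than $|J|/2$ elements, because $c$ is heavy.

Finally, let $c'$ and $c''$ be the two inputs of $c$. They are light, and they are the outputs of typed subcircuits of size at most $s$. The types $\tau(c')$, $\tau(c'')$ and $J\setminus\tau(c)$ are pairwise disjoint with union $J$, and
$$Q=[o]=\sum_{c\text{ critical}}[c']\cdot[c'']\cdot R_{o,c}.$$
There are at most $s$ critical gates, and each is handled by one pass over the circuit. ∎
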